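# Exact Statistical Properties of GKNS Quadrangular Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the pair of mutually exclusive loopless percolation processes that generates the Gruzberg-Klümper-Nuding-Sedrakyan (GKNS) surfaces, with each operation chosen uniformly among those that keep the network connected. The two processes are shown to build the minimal spanning tree of the square lattice and its dual. The critical point is exactly $p_0=1/2$, and the correlation length equals that of ordinary percolation at a distance of order $(1-2p)^2$ from its threshold. We further prove that the clusters are compact, determine the tail of the degree distribution, and show that the Hausdorff dimension is exactly 2 for every $p<1/2$. The exponents are expressed through the four-arm exponent of ordinary percolation, whose standard value $5/4$ gives $\nu=8/3$, $1/\sigma=16/3$ and a degree exponent $29/16$. These results replace the numerical estimates $p_0\approx0.485$, $\nu\approx1.59$, $1/\sigma\approx2.83$ and $\beta_k\approx5/3$, which are excluded even without using that value.

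## I. INTRODUCTION

Random lattices have served as a regularization of two-dimensional quantum gravity for four decades. The basic example, dynamical triangulation (DT), is exactly solvable and has Hausdorff dimension four [1]. Surfaces of a different origin appear in the theory of the quantum Hall effect. To describe geometric disorder in the Chalker-Coddington network [2], GKNS proposed removing its scattering nodes at random, in each of the two possible ways with probability $p$ [3]. The dual of the resulting network is a quadrangular surface. Quantum gravity methods have since given exact exponents for the spin quantum Hall transition on random networks [4]. To our knowledge, however, the critical properties of the GKNS construction itself have been obtained only by simulation.

The most complete study is that of Topchyan, Badalyan and Sedrakyan [5]. They recast the construction as two competing loopless percolations, and fitted a critical point $p_0=0.4851(13)$ with exponents $\nu=1.588(17)$ and $1/\sigma=2.83(2)$. They also found a degree exponent near $5/3$ and a Hausdorff dimension near 2.

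Here we determine these quantities analytically, by identifying the competing processes with Kruskal's algorithm run from both ends of the range of weights. Several ingredients are borrowed. The relation of a single loopless process to ordinary percolation goes back to Ref. [6], and the structure of the planar minimal spanning tree is known from Ref. [7]. Our main estimate adapts the treatment of outlets in invasion percolation [8] and uses a stability lemma of Garban, Pete and Schramm [9]. Compact clusters formed by absorbing enclosed regions also occur in no-enclave percolation [10], which is a different model.

## II. THE GKNS ENSEMBLE

In this section we define the ensemble, express it through independent variables, and collect the facts about ordinary percolation that are needed later.

### A. Representation and generation

We use the percolation lattice representation of Ref. [5]. The Min nodes of the regular surface form $\mathbb Z^2$, and the Max nodes form the dual lattice. Each quadrangle has a Min diagonal $e$ and a Max diagonal $e^*$. An operation collapses a quadrangle by identifying the ends of one diagonal, which becomes *occupied*. It is allowed if the quadrangle is still present and the diagonal closes no loop of occupied links.

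The nodes of the resulting surface are the clusters of occupied links. Two of them are neighbors if they contain neighboring nodes of the regular surface. Degrees are counted with multiplicity, so the degree of a cluster is the number of corners of surviving quadrangles that lie on it.

The surface GKNS$_p$ is obtained by choosing operations uniformly among the allowed ones until a fraction $2p$ of the quadrangles has collapsed. Ref. [5] does not spell out how a prohibited operation is replaced, and two other conventions are treated in Sec. III C. We write $\epsilon=1-2p$.

For a description in continuous time, give each diagonal an independent exponential clock of rate one. When the clock rings, the diagonal is occupied if this is allowed. A prohibited operation never becomes allowed again, so this reproduces the uniform choice.

Let $\tau_e$ be the time of the first ring in the quadrangle of $e$, and define its *label*

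$$U_e=\tfrac12\left(1\mp e^{-2\tau_e}\right),\tag{1}$$

with the minus sign if $e$ rings first and the plus sign if $e^*$ does. The labels are independent and uniform on $(0,1)$. At time $t$ we put

$$u=e^{-t},\qquad \delta=u^2/2,\qquad q=1/2-\delta .\tag{2}$$

A link $e$ is *low* if $U_e\le q$, and a dual link $e^*$ is *high* if $U_e\ge1-q$. These are the diagonals that rang first, before time $t$. Each family is an ordinary percolation of density $q<1/2$.

A link is *late* if the second clock of its quadrangle has not rung by time $t$. Given all labels, links are late independently, with probability

$$\Pr(e\text{ late}\mid U)=\min\{1,\;u\,|1-2U_e|^{-1/2}\}.\tag{3}$$

Without conditioning they are late independently with probability $1-(1-u)^2\le2u$.

### B. Reduction to the minimal spanning tree

Consider first a finite planar patch. Suppose that the first attempt in a quadrangle is made at $f^*$ and is refused. Then $f^*$ and some occupied dual links form a loop. Any Min loop through $f$ must cross this loop a second time, at a link whose dual is already occupied. That link is never occupied, and its first attempt lies in the past.

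This has two consequences. The second attempt, at $f$, always succeeds, and we then call $f$ *forced*. Moreover, a forced link never belongs to a loop that blocks a first attempt. The same holds with the two lattices exchanged.

First attempts therefore follow Kruskal's algorithm on each lattice separately. A low link is refused exactly when its ends are joined by a path of smaller labels. A high dual link is refused exactly when its ends are joined by a dual path of larger labels. Since low and high clusters are finite, these criteria have an infinite-volume limit that is independent of the boundary. We work in this limit.

Let $T$ be the set of links whose ends are not joined by a path of smaller labels. Almost surely $T$ is a spanning tree of $\mathbb Z^2$ with one end, meaning that each site has a unique path to infinity. The duals of the remaining links form the corresponding tree for the labels $1-U$ [7]. The state at time $t$ is thus

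$$\begin{aligned}e\text{ occupied}&\iff e\in T,\text{ and }e\text{ is low or not late},\\ e^*\text{ occupied}&\iff e\notin T,\text{ and }e^*\text{ is high or }e\text{ is not late}.\end{aligned}\tag{4}$$

We call the late links of $T$ with $U_e>q$ *gaps*. The Min clusters are the components of $T$ with its gaps removed, and each low cluster lies within one of them. By symmetry, it suffices to study Min clusters.

Removing $f\in T$ cuts off a finite subtree $T_f$, which is bounded by a dual circuit $\gamma_f$. The link of smallest label in any finite cut belongs to $T$, and $f$ is the only link of $T$ crossing $\gamma_f$. Hence

$$U_{f'}\ge U_f\quad\text{for every link }f'\text{ crossing }\gamma_f.\tag{5}$$

In particular, $\gamma_f$ is high when $f$ is forced.

It remains to relate $t$ to $p$. Let $\phi(v)$ be the probability that the ends of a link are joined by a path avoiding it, in percolation of density $v$. A quadrangle survives if no clock has rung, or if its first attempt was refused and it is late. Eq. (3) gives

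$$\epsilon=u^2+2u\int_0^{q}\frac{\phi(v)\,dv}{\sqrt{1-2v}} .\tag{6}$$

The right side increases strictly from 0 to 1 with $u$. By the law of large numbers, stopping at density $p$ amounts to stopping at the time fixed by Eq. (6). As $u\to0$,

$$\epsilon=au+O(u^2),\qquad \delta\simeq\frac{\epsilon^2}{2a^2},\qquad a=2\int_0^{1/2}\frac{\phi(v)\,dv}{\sqrt{1-2v}}>0 .\tag{7}$$

### C. Input from ordinary percolation

Let $|x|$ be the maximum norm, $\Lambda_n=\{|x|\le n\}$ and $A(r,n)=\{r\le|x|\le n\}$. Roundings to integers are suppressed. The positive constants $c,C$ do not depend on $p$ or on the scales, and $\asymp$ means equality up to such constants. A link is *$v$-open* if $U_e\le v$.

An annulus has *four arms* if the configuration restricted to it has two distinct open clusters joining its boundaries. Let $\pi_4(r,n)$ be the probability of this event at density $1/2$, and put

$$\pi_4(n)=\pi_4(1,n),\qquad w(n)=\frac1{n^2\pi_4(n)} .$$

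Let $L(h)$ be Kesten's characteristic length at density $1/2-h$, with $L(h)=1$ for $h\ge1/2$. We abbreviate $L=L(\delta)$. Besides the Harris and van den Berg-Kesten (BK) inequalities, we use three standard facts [11–14].

**(i)** At density $q<1/2$, the probability of a connection from 0 to $\partial\Lambda_d$ is $e^{-d/\xi_r(q)+o(d)}$. Two sites are connected with probability at most $e^{-|x-y|/\xi_r(q)}$. Also $\xi_r(1/2-h)\asymp L(h)$ for small $h$.

**(ii)** Rectangles of fixed aspect ratio are crossed with probability at least $c$. This holds at all scales at density $1/2$, and up to scale $L(h)$ at density $1/2-h$. At the latter density, $\Lambda_{3n}$ contains an open path of diameter at least $n/8$ with probability at most $Ce^{-cn/L(h)}$. By duality, the same statements hold for dual paths with labels above $1/2+h$.

**(iii)** One has $\pi_4(r,n)\asymp\pi_4(r,r')\pi_4(r',n)$ for $r\le r'\le n$, and $c(r/n)^{2-\eta}\le\pi_4(r,n)\le Cr/n$ for some $\eta>0$. Together with Kesten's scaling relation, this gives

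$$c\,\frac rn\le\frac{w(n)}{w(r)}\le C\Big(\frac rn\Big)^{\eta}\quad(r\le n),\qquad w(L(h))\asymp h\quad(h\le1).\tag{8}$$

To quote exponents we write $\pi_4(n)=n^{-\alpha_4+o(1)}$. The value $\alpha_4=5/4$ is proved for site percolation on the triangular lattice [15], and the conformal invariance behind it was recently announced for the square lattice [16]. None of our derivations uses this value or the existence of $\alpha_4$.

We also need the stability of four arms. Let $W_h$ be the set of links with $|U_e-1/2|\le h$. Let $Q(r,n)$ be the probability that the $1/2$-open configuration can be altered on $W_h$ so that $A(r,n)$ has four arms. Then

$$Q(1,n)\le C\,\pi_4(\min\{n,L(h)\}).\tag{9}$$

This is Lemma 8.4 of Ref. [9], stated there for the triangular lattice. We repeat its argument for $\mathbb Z^2$.

Write $Q_{ij}=Q(2^i,2^j)$ and $\pi_{ij}=\pi_4(2^i,2^j)$. By Eq. (8), it suffices to prove $Q_{ij}\le K\pi_{ij}$ for all $i<j\le J$ when $h\le c_0w(2^J)$, with suitable constants $K$ and $c_0$. For $j-i\le8$ this holds if $K$ is large.

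For $j-i>8$, suppose that an alteration produces four arms in $A(2^i,2^j)$, while the original configuration has none in $A(2^{i+4},2^{j-4})$. Perform the alteration first outside the smaller annulus, and then link by link inside it. Some link $f\in W_h$ of the smaller annulus, with an end $x$ satisfying $2^k\le|x|<2^{k+1}$, is the first to create the event.

With $f$ closed, its ends must lie in distinct clusters that both touch the boundary of the large annulus. So there are four arms in $x+A(1,2^{k-2})$, as well as in $A(2^i,2^{k-1})$ and $A(2^{k+2},2^j)$. These regions and $f$ are disjoint, and therefore

$$Q_{ij}\le\pi_{i+4,j-4}+C\sum_{k=i+4}^{j-4}4^kh\;Q_{0,k-2}\,Q_{i,k-1}\,Q_{k+2,j}.$$

Use induction upward in $j$ and, at fixed $j$, downward in $i$. By (iii), the right side is at most

$$\Big(C_1+CK^3\sum_{k\le J}\frac h{w(2^k)}\Big)\pi_{ij}\le(C_1+C_2c_0K^3)\,\pi_{ij}.$$

Taking $K\ge2C_1$ and then $c_0$ small closes the induction.

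## III. CHARACTERISTIC PROPERTIES

We now derive the quantities measured in Ref. [5]. The cluster of a site $x$ is denoted by $\mathcal C(x)$, and its reach by $\rho(x)=\max_{y\in\mathcal C(x)}|y-x|$.

### A. Percolation properties

#### 1. Critical point and correlation length

The correlation length is defined by $\Pr(\rho(0)\ge d)=e^{-d/\xi_p+o(d)}$. We show that for every $0<p<1/2$

$$\xi_p=\xi_r(q),\tag{10}$$

with $q$ given by Eqs. (2) and (6).

Consider the occupied path between two sites $x,y$ of a cluster. For each forced link $f$ on it, the high circuit $\gamma_f$ surrounds exactly one of $x$ and $y$. Let $b$ be the largest diameter of these circuits, with $b=0$ if there are none.

Start after the last forced link whose circuit surrounds $x$, or at $x$ if there is none. Stop before the next forced link, or at $y$ if there is none. This proves the *path property*: the path contains a low subpath that starts within distance $b$ of $x$ and ends within distance $b$ of $y$.

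Take $x=0$ and $|y|=d$. A high circuit of diameter $b$ contains two disjoint paths between dual sites at distance $b$. By (i) and the BK inequality, such a circuit surrounds 0 or $y$ with probability at most $C(b+1)^4e^{-2b/\xi_r}$. The low subpath exists with probability at most $C(b+1)^4\min\{1,e^{-(d-2b)/\xi_r}\}$.

The first event is increasing in the labels and the second is decreasing. The Harris inequality then gives

$$\Pr(\rho(0)\ge d)\le Cd\sum_{b\ge0}(b+1)^8e^{-\max\{d,2b\}/\xi_r}=e^{-d/\xi_r+o(d)} .$$

The opposite bound holds because $\mathcal C(0)$ contains the low cluster of 0. This proves Eq. (10).

All clusters are therefore finite for $p<1/2$. At $p=1/2$, which is $t=\infty$, the occupied Min links form the whole tree $T$. With Eqs. (7) and (8) we obtain

$$p_0=\tfrac12,\qquad \xi_p\asymp L,\qquad w(\xi_p)\asymp\epsilon^2,\qquad \nu=\frac2{2-\alpha_4}.\tag{11}$$

Here, and through Sec. III B 1, $p$ is taken close to $1/2$.

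#### 2. Compactness of the clusters

Let $g(R)$ be the probability that a given link $e$ is a gap with $\operatorname{diam}T_e\ge R$. The main estimate is

$$g(R)\le Cu\,\psi(R)\quad(1\le R\le L),\qquad \psi(R)=\frac{\sqrt{\pi_4(R)}}R=\frac1{R^2\sqrt{w(R)}} .\tag{12}$$

Since $g\le2u$, we may assume that $R$ is large. Place the origin at an end of $e$. The subtree $T_e$ contains a site $z$ with $|z|\ge R/2$, and the path of $T$ from $z$ to infinity passes through $e$. Follow this path from $e$ in both directions until it first meets $\partial\Lambda_{R/4}$. Call the resulting piece $\Pi$, and let $f$ carry its largest label.

Put $h_j=2^j\max\{\delta,w(R)\}$, so that $h_j\asymp2^jw(R)$. Let $j\ge0$ be the least index with $U_f\le1/2+h_j$. Then three events occur.

1. The link $e$ is late and $q<U_e\le1/2+h_j$. By Eq. (3), this has probability at most $\delta+u\sqrt{2h_j}\le Cu\sqrt{h_j}$.
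2. An alteration on $W_{h_j}$ produces four arms in $A(1,R/4)$. Indeed, open the links of $\Pi\setminus\{e\}$, whose labels are at most $1/2+h_j$. Close the links crossing $\gamma_e$, whose labels exceed $1/2-\delta$ by Eq. (5). The two halves of $\Pi$ lie on opposite sides of $\gamma_e$.
3. If $j\ge1$, a dual path with labels above $1/2+h_{j-1}$ crosses $A(R/3,R/2)$. This follows from Eq. (5), because $\gamma_f$ passes through $f^*$ and surrounds $z$.

These events involve disjoint sets of links. Eq. (8) gives $c2^j\le R/L(h_j)\le C2^{j/\eta}$ for the indices that occur. Hence the second event has probability at most $C2^{2j/\eta}\pi_4(R)$ by Eq. (9) and (iii). The third has probability at most $Ce^{-c2^j}$ by (ii). Summing over $j$ gives $g(R)\le Cu\sqrt{w(R)}\,\pi_4(R)$, which is Eq. (12).

If $\rho(0)\le R$, the path of $T$ from 0 to infinity meets its first gap $e$ at a site $y\in\Lambda_R$. Since $T_e$ contains both 0 and $y$, its diameter is at least $|y|$. Summing Eq. (12) over $y$ and using Eq. (8), we get

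$$\Pr(\rho(0)\le R)\le Cu+C\sum_{n\le R}n\,g(n)\le\frac{Cu}{\sqrt{w(R)}}\qquad(1\le R\le L).\tag{13}$$

The right side is at most $C(R/L)^{\eta/2}$. Thus most sites belong to clusters whose extent is comparable to $\xi_p$, in contrast with ordinary percolation.

This bound is sharp. Let $\mathcal S_x$ be the event that the unit square with lower left corner $x$ has all four labels below $1/4$. We show that, for a constant $R_0$,

$$\Pr\big(\mathcal S_0,\ \rho(0)\le4R\big)\ge\frac{cu}{\sqrt{w(R)}}\qquad(R_0\le R\le L).\tag{14}$$

Put $h=K_0w(R)$ and $v=1/2+h$. Require three circuits around the origin:

- a $v$-open circuit in $A(R,2R)$, joined to infinity by a $v$-open path;
- a dual circuit with labels above $1/2$ in $A(2R,3R)$;
- a $1/2$-open circuit in $A(3R,4R)$.

The last two exist together with probability at least $c$. If the first requirement fails, a dual path with labels above $v$ crosses $A(R,2R)$ or surrounds $\Lambda_R$. By (ii), summed over dyadic scales, this has probability at most $Ce^{-cK_0}$. For large $K_0$ all three therefore hold with probability at least $c/2$, independently of $\mathcal S_0$.

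On this event, the path of $T$ from 0 to infinity meets the first circuit. By Eq. (5), all its later links have labels at most $v$, since a $v$-open path leaves each of their subtrees. One of these links, $f$, crosses the second circuit, so $1/2<U_f\le v$. The circuit $\gamma_f$ cannot cross the third circuit, so $T_f\subset\Lambda_{4R}$.

Given the labels, $f$ is late with probability at least $\min\{1,u/\sqrt{2h}\}\ge cu/\sqrt{w(R)}$. It is then a gap, and $\mathcal C(0)\subset T_f$. This proves Eq. (14).

#### 3. Characteristic cluster size

The characteristic size $s_p$ is the scale of exponential decay of the cluster size distribution. We prove that

$$s_p\asymp\xi_p^2,\qquad 1/\sigma=2\nu .\tag{15}$$

Precisely, all limit points of $-s^{-1}\ln\Pr(|\mathcal C(0)|\ge s)$ as $s\to\infty$ lie between $c/L^2$ and $C/L^2$.

For the upper bound on the probability, divide the plane into cells $\ell z+[0,\ell)^2$ of side $\ell=ML$. Call a cell *bad* if $\ell z+\Lambda_{3\ell}$ contains a low path or a high dual path of diameter at least $\ell/8$.

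Suppose a cluster of either kind meets the cell and leaves $\ell z+\Lambda_{2\ell}$. Apply the path property up to the first exit. There is either a low or high subpath of diameter at least $\ell/2$, or a circuit of diameter at least $\ell/4$ crossing the path. In both cases the cell is bad. Consequently, *a cluster that meets a good cell meets at most 25 cells*.

By (ii), a cell is bad with probability at most $Ce^{-cM}$, and these events have finite range of dependence. There are at most $C^m$ connected sets of $m$ cells containing the cell of the origin, with contact at a corner allowed. For a large fixed $M$, the Peierls argument gives

$$\Pr(\text{some such set has at least }m/2\text{ bad cells})\le e^{-m}.\tag{16}$$

This holds for all $p<1/2$. In particular, $\mathcal C(0)$ meets more than $m\ge25$ cells with probability at most $e^{-m}$. This is the required upper bound.

For the lower bound take $R=\kappa L$ with $\kappa$ small. Let $H$ be the event that:

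- there are low circuits around the origin in $A(R,2R)$ and $A(3R,4R)$, joined by a low path in $\Lambda_{4R}$;
- the cluster of the inner circuit contains at least $R^2/256$ sites $x\in\Lambda_{R-2}$ for which $\mathcal S_x$ holds.

The first condition has probability at least $c$, independently of $\kappa$. With probability tending to one as $R\to\infty$, at least $R^2/128$ sites of $\Lambda_{R-2}$ satisfy $\mathcal S_x$. Any of them with $\rho(x)>4R$ is connected to the inner circuit. By Eq. (13) and Markov's inequality, fewer than $R^2/256$ have $\rho(x)\le4R$, except with probability $C\kappa^{\eta/2}$. So $\Pr(H)\ge c/2$ for a small fixed $\kappa$.

High loops cannot cross a low circuit. Hence the connection of an interior site to the inner circuit depends only on the clocks in $\Lambda_{2R}$. Given those clocks, $H$ is decreasing in the remaining labels of $\Lambda_{4R}$.

Let $H_i$ be the translate of $H$ to the point $(10Ri,0)$, for $0\le i<m$. Let $G$ be the event of a lengthwise low crossing of $[-5R,10Rm]\times(2R,3R)$. This crossing meets all the outer circuits, and $\Pr(G)\ge c^m$ by (ii). Condition on the clocks in the translates of $\Lambda_{2R}$, apply the Harris inequality, and average. The result is

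$$\Pr\Big(G\cap\bigcap_iH_i\Big)\ge\Pr(G)\Pr(H)^m\ge e^{-Cm}.\tag{17}$$

On this event, some site of $\Lambda_R$ has a cluster containing at least $mR^2/256$ sites with $\mathcal S_x$. Translation invariance gives $\Pr(|\mathcal C(0)|\ge mR^2/256)\ge e^{-Cm}/|\Lambda_R|$, which completes the proof of Eq. (15).

### B. Geometric properties

#### 1. Degree distribution

Let $P_>(k)$ be the fraction of nodes with degree at least $k$. We prove that

$$P_>(k)\asymp\psi\big(\sqrt{k/\epsilon}\big)\qquad\text{for}\quad C\ln(1/\epsilon)\le k\le c\,\epsilon\,\xi_p^2 .\tag{18}$$

With $P_>(k)\propto k^{1-\beta_k}$, this gives

$$\beta_k=\frac32+\frac{\alpha_4}4=2-\sigma.\tag{19}$$

The occupied Min links form finite trees with $2p$ links per site. There are therefore $\epsilon\asymp u$ Min clusters per site. By Eq. (4), every surviving quadrangle is late, so the degree of a cluster is at most twice the number of late links touching it. The binomial tail bound gives

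$$\Pr(N\text{ given links include at least }j\text{ late ones})\le e^{-2j}\qquad(j\ge50uN).\tag{20}$$

Each cluster has a unique gap $e$ through which $T$ leaves it toward infinity, and the cluster lies in $T_e$. So clusters of diameter at least $R$ have density at most $2g(R)$.

For the upper bound in Eq. (18), take $R=c\sqrt{k/u}$. By Eq. (20), clusters of diameter below $R$ and degree at least $k$ have density at most $e^{-k}$. This is smaller than $u\psi(R)\ge cu^2/k$ in the stated range. Adding $2g(R)$ and dividing by $\epsilon$ gives the bound.

For the lower bound, suppose that $\mathcal S_x$ holds. The link of largest label on that square is refused, and both its ends lie in $\mathcal C(x)$. Call $x$ *marked* if this link is also late, in which case its quadrangle survives. Such a link contributes two to the degree and borders two squares. The degree of a cluster is therefore at least its number of marked sites.

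The Min clusters are determined by the labels and by the lateness of links with labels above $1/2$. Given these data, links with labels below $1/4$ are late independently, with probabilities between $u$ and $\sqrt2\,u$. Eqs. (8), (13) and (14) then give, for a large fixed $K$,

$$\Pr\big(0\text{ marked},\ R/K<\rho(0)\le4R\big)\ge\frac{cu^2}{\sqrt{w(R)}}-\frac{Cu^2}{\sqrt{w(R/K)}}\ge c_1u^2R^2\psi(R).$$

Thus clusters with diameter in $(R/K,8R]$ carry at least $c_1u^2R^2\psi(R)$ marks per site. By Eq. (12), their density is at most $C_3u\psi(R)$.

Those with fewer than $c_1uR^2/(4C_3)$ marks carry at most a quarter of this number of marks. Those with more than $C_4uR^2$ marks carry at most $e^{-uR^2}$ marks per site, by Eq. (20) with $C_4$ large. This is less than another quarter when $uR^2\ge C\ln(1/u)$.

The remaining clusters therefore have density at least $c_1u\psi(R)/(2C_4)$, and each has degree at least $c_1uR^2/(4C_3)$. Choosing $R$ to make this degree equal to $k$, and dividing by $\epsilon$, completes the proof of Eq. (18).

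At larger degrees the distribution decays exponentially, with scale

$$k_0\asymp\epsilon\,\xi_p^2,\tag{21}$$

in the same sense as in Eq. (15). To see this, let $Z(k)=\Pr(\deg\mathcal C(0)\ge k)$. Then $\epsilon P_>(k)$ is the mean of $1/|\mathcal C(0)|$ restricted to this event. By the Cauchy-Schwarz inequality, it lies between $Z(k)^2/\langle|\mathcal C(0)|\rangle$ and $Z(k)$. It is therefore enough to bound $Z$.

Take $m=ck/(u\ell^2)$. Either $\mathcal C(0)$ meets more than $m$ cells, or one of $C^m$ sets of $m$ cells is touched by at least $k/2$ late links. Eqs. (16) and (20) give $Z(k)\le e^{-m}+C^me^{-k}$. This is at most $2e^{-m}$, because $u\ell^2\ge cu^{-3}$ is large.

Conversely, the event in Eq. (17) is determined by the data on which we conditioned above. On it, one cluster contains the ends of at least $mR^2/512$ refused links with labels below $1/4$. Each is late independently with probability at least $u$. Hence $Z(umR^2/1024)\ge e^{-Cm}/(2|\Lambda_R|)$ for large $m$, with $R=\kappa L$. This proves Eq. (21).

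#### 2. Hausdorff dimension

Let $V(d)$ be the number of nodes within distance $d$ of a given node. For every $p<1/2$, almost surely,

$$\lim_{d\to\infty}\frac{V(d)}{d^2}=A_p,\qquad A_p\asymp\epsilon L^2 ,\tag{22}$$

where $A_p$ is deterministic. In particular, $\Delta_H=2$.

Let $d(x,y)$ be the distance on the surface between the clusters of $x$ and $y$. It is stationary, ergodic and subadditive, and $d(x,y)\le2|x-y|$. The subadditive ergodic theorem [17] gives a deterministic seminorm $\mu$ with $d(0,x)=\mu(x)+o(|x|)$. Uniformity in the direction follows from the Lipschitz bound. We claim that $\mu(x)\asymp|x|/L$.

A path of length $d(0,x)$ on the surface consists of $d(0,x)+1$ clusters. The cells they meet contain a connected set of $m=\lfloor|x|/\ell\rfloor$ cells, including that of the origin. By Eq. (16), almost surely at least half of these cells are good once $|x|$ is large. A cluster meeting a good cell meets at most 25 cells, so $d(0,x)+1\ge m/50$. This gives $\mu(x)\ge c|x|/L$.

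The opposite bound is the first-passage estimate of Ref. [18]. A low link costs no distance, and any other link costs at most two. The least number of non-low links on a lengthwise crossing of a $2L\times L$ rectangle equals the largest number of disjoint transverse dual paths that cross no low link. By (ii) and the BK inequality, this number has bounded mean. Joining the crossings of overlapping rectangles and squares along an axis gives $\mu(x)\le C|x|/L$.

Finally, choose the lexicographically first site of each Min and Max cluster. These points form a stationary ergodic set of density $2\epsilon$. The ergodic theorem gives Eq. (22) with $A_p=2\epsilon\,\mathrm{area}\{\mu\le1\}$.

### C. Comparison to the numerical results

The results are collected in Table I. Its last column uses only the bound $\pi_4(r,n)\le Cr/n$, and is to be read as a list of power-law bounds, such as $\xi_p\ge c\,\epsilon^{-2}$.

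| | Fits of Ref. [5] | This work | For $\alpha_4=5/4$ | Unconditionally |
|---|---|---|---|---|
| $p_0$ | $0.4851(13)$ | $1/2$ | $1/2$ | $1/2$ |
| $\nu$ | $1.588(17)$ | $2/(2-\alpha_4)$ | $8/3$ | $\ge2$ |
| $1/\sigma$ | $2.83(2)$ | $2\nu$ | $16/3$ | $\ge4$ |
| $\beta_k$ | $1.64$–$1.66$ | $2-\sigma$ | $29/16$ | $\ge7/4$ |
| $k_0$, $A_p$ | — | $\asymp\epsilon\,\xi_p^2$ | $\epsilon^{-13/3+o(1)}$ | $\ge c\,\epsilon^{-3}$ |
| $\Delta_H$ | $\approx2$ | $2$ | $2$ | $2$ |

TABLE I. Critical and geometric properties of GKNS surfaces.

We have not checked which treatment of refused operations was simulated in Ref. [5], so we also solve the two other natural conventions. First attempts do not depend on forced links, and the path property holds whichever forced links are present. Hence $\xi_p=\xi_r(q)$ in both cases, and only the relation between $p$ and $q$ changes.

If a refused operation is replaced at once by the opposite one, then $p=q$. The critical point is again $1/2$, and $\nu$ takes its ordinary value $1/(2-\alpha_4)$.

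If a quadrangle is abandoned after a refusal, each partition is a single loopless percolation, a description that Ref. [5] rejects. Then $dp/dq=1-\phi(q)\in[1/2,1]$, so $\nu$ is again ordinary. The known critical number $(3\sqrt3-5)/2$ of clusters per site [19] gives $p_0=(7-3\sqrt3)/4\approx0.451$. None of the three conventions has its critical point at $0.485$.

Eq. (6) suggests a reason for the discrepancy, which we offer as an interpretation only. The slope $d\ln\delta/d\ln\epsilon$ equals 1 at $p=0$ and approaches 2 as $p\to1/2$. A single power law fitted to data with $p\le0.475$ should then yield an intermediate exponent and too small a critical point. Similarly, keeping only the quadrangles in which no clock has rung suggests replacing $\psi$ by $\pi_4$ in Eq. (18). This gives an apparent exponent $\beta_k=13/8$, close to the fitted values.

## IV. CONCLUSION

We have shown that the GKNS construction builds the minimal spanning tree of the square lattice together with its dual. Its critical point is $1/2$, where the probability of belonging to an infinite cluster jumps from zero to one.

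The exponents differ from those of ordinary percolation, as Ref. [5] proposed, but they are determined by the ordinary four-arm exponent. The doubling of $\nu$ arises because most surviving quadrangles are waiting for a second attempt. The relation $1/(\sigma\nu)=2$, in place of the ordinary $91/48$, arises because forced links fill the holes of the clusters.

At fixed $p<1/2$, large-scale distances on the surface are those of a deterministic normed plane. A fluctuating continuum geometry comparable to that of DT can therefore arise only if $p\to1/2$ together with the system size. Eqs. (21) and (22) identify $(1-2p)\xi_p^2$ as the natural area scale for this limit. Its construction remains open.
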